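\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\F}{\mathcal{F}}

\newcounter{step}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{step}\noindent(\thestep)~\emph{#1}\par\medskip}

\title[A short proof of logarithmic treewidth]{A short proof of logarithmic treewidth for even-hole-free graphs without large cliques or generalized pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl showed that, for fixed $t$, an $n$-vertex graph has treewidth $O(\log n)$ if it has no induced $C_4$, theta, prism, even wheel, $K_t$ or generalized $t$-pyramid. We give a short proof whose only outside ingredients are Ramsey's theorem and the Erd\H{o}s--Szekeres theorem. The proof does not need $C_4$ or even wheels to be excluded. It rests on one property of these graphs: whenever a breadth-first search is interrupted, the boundary of each undiscovered component is dominated by a bounded number of vertices.
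\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite, with no loops or parallel edges, and logarithms have base~$2$. We identify a set of vertices with the subgraph it induces; connected sets are non-empty. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and we put $N[X]=X\cup N(X)$. Two disjoint sets are \emph{anticomplete} if no edge joins them. \emph{Paths} are always induced, and the \emph{interior} $P^*$ of a path $P$ is obtained by removing its ends. A \emph{hole} is a chordless cycle on four or more vertices. A graph is \emph{$H$-free} if it has no induced copy of $H$.

A \emph{tree decomposition} of $G$ assigns to each node of a tree a subset of $V(G)$, its \emph{bag}, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is one less than the size of a largest bag, and the \emph{treewidth} $\tw(G)$ is the least possible width.

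Sintiari and Trotignon \cite{ST} constructed $n$-vertex $K_4$-free graphs with no even hole and with treewidth of order $\log n$, and conjectured that no faster growth is possible. This paper concerns a theorem of \cite{TWX} towards that conjecture. Its statement involves the following graphs.

A \emph{theta} is formed by two non-adjacent vertices and three paths between them whose interiors are pairwise disjoint and anticomplete. A \emph{prism} is formed by two disjoint triangles and three disjoint paths from one triangle to the other, with no further edges. An \emph{even wheel} is a hole together with a vertex that has an even number, at least four, of neighbors in it. A \emph{generalized $t$-pyramid} is formed by pairwise disjoint paths $P,Q,R_1,\dots,R_t$ such that:
\begin{itemize}
\item the union of $P$ and $Q$ is a hole, and $R_1,\dots,R_t$ are pairwise anticomplete;
\item exactly three edges join $R_i$ to this hole, namely $a_ix_i$, $a_iy_i$ and $b_iz_i$, where $a_i,b_i$ are the ends of $R_i$, $x_iy_i$ is an edge of $P^*$, and $z_i\in Q$;
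\item the vertices $x_1,y_1,\dots,x_t,y_t$ are distinct and occur along $P$ in this order, and $z_1,\dots,z_t$ occur along $Q$ in this order, with repetitions allowed.
\end{itemize}

\begin{theorem}[Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl {\cite[Theorem 1.4]{TWX}}]\label{old}
For each $t\geq1$ there is a constant $c_t$ such that $\tw(G)\leq c_t\log|V(G)|$ whenever $G$ is ($C_4$, theta, prism, even wheel, $K_t$, generalized $t$-pyramid)-free.
\end{theorem}

Each of the first four obstructions contains an even hole, so the theorem applies to all even-hole-free graphs that exclude the last two. We give a short proof of a stronger statement. Write $\F_t$ for the class of (theta, prism, $K_t$, generalized $t$-pyramid)-free graphs.

\begin{theorem}\label{main}
For each $t\geq1$ there is a constant $c_t$ such that $\tw(G)\leq c_t\log|V(G)|$ for all non-null $G\in\F_t$.
\end{theorem}

Since pyramid-free graphs have no generalized $t$-pyramid, Theorem~\ref{main} also contains the main result of \cite{TWIII}, on $K_t$-free graphs with no three-path-configuration.

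\subsection{Relation to earlier work}

We know of two earlier proofs of Theorem~\ref{old}. One is the original. The other is due to Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl \cite{TWXV}, who build on \cite{TWX}, remove the hypothesis on generalized pyramids, and so settle the conjecture. (We do not reprove that extension.) Both proofs use the star cutset theorem for wheels, structural results from \cite{TWVIII}, lean tree decompositions, and an induction through central bags. The original also uses potential maximal cliques. None of these tools appears below.

Several of our ideas do come from earlier papers. The plan of combining small separators for pairs of vertices with dominated balanced separators, after setting aside a clique, is from \cite{TWXV}. Hajebi and Spirkl \cite{HS} give another way to combine the two, which is applied to three-path-configurations in \cite{TIVIII}. Separating two vertices by passing to larger subgraphs is an idea of \cite{TIII}, and our ranks are a version of the degeneracy partition of \cite{TWIII}. Theorem~\ref{twosides} is an easy relative of the connectifier theorems in \cite{Davies,TWVII} and \cite[Section~5]{TWX}, and its first step is a special case of a lemma in \cite{ACDV}. The configuration that we obtain from private neighbors is a variant of the \emph{creatures} of \cite{creatures,GL}, which were used there to count minimal separators. Lemma~\ref{domsep} adapts the path-growing argument of Gy\'arf\'as \cite{Gyarfas}. What we add is Theorem~\ref{cover}, together with the observation that it quickly yields both kinds of separators.

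\subsection{Proof outline and organization}

A minimal separator of a graph in $\F_t$ can be arbitrarily large, because its vertices can have several neighbors on one side and so be centers of wheels. Most of the work in \cite{TWX} goes into removing such vertices. We arrange never to meet them.

In Section~\ref{sec:twosides} we bound the size of a separator in which every vertex has \emph{exactly one} neighbor on each side. In Section~\ref{sec:bfs} we obtain this situation from three consecutive layers of a breadth-first search, by choosing private neighbors twice. It follows that the boundary of each undiscovered component is dominated by boundedly many vertices. Bounded average degree and dominated balanced separators are immediate consequences.

In Section~\ref{sec:pair} we separate two non-adjacent vertices $a,b$ by searching from $a$. The vertices are given $O(\log n)$ ranks, and deleting boundedly many vertices from each new layer forces the largest rank on the boundary facing $b$ to drop. After $O(\log n)$ layers this boundary is empty. Section~\ref{sec:proof} deduces Theorem~\ref{main}.

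\section{Separators with one neighbor on each side}\label{sec:twosides}

We use two classical facts. By Ramsey's theorem \cite{Ramsey}, if the pairs (or the triples) of a set that is large enough in terms of $m$ are colored with two colors, then some $m$-element subset has all its pairs (or triples) of one color. By the Erd\H{o}s--Szekeres theorem \cite{ES}, a sequence of $m^2$ distinct numbers has a monotone subsequence of length $m$.

Let $M$ be a path in a tree $T$, and let $s_1,\dots,s_m$ be leaves of $T$ that lie in distinct components of $T\setminus M$. The \emph{foot} of $s_i$ is the vertex of $M$ closest to it, and the \emph{leg} of $s_i$ is the path from $s_i$ to its foot. The sequence $s_1,\dots,s_m$ is \emph{aligned} if, for some such $M$, the feet occur along $M$ in this order, with repetitions allowed. Subsequences of an aligned sequence are aligned.

\begin{lemma}\label{aligned}
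For each $m\geq2$ there is an integer $\mu$ such that every sequence of $\mu$ distinct leaves of a tree has an aligned subsequence of length $m$.
\end{lemma}

\begin{proof}
Put $q=m^2$ and $\mu=q^q+1$, and let $T$ be the smallest subtree containing the given leaves. Having more than $q^q$ leaves, $T$ has either a vertex of degree at least $q$ or a path through $q$ vertices of degree at least three. Either way, there is a path $M$ such that $T\setminus M$ has at least $q$ components. Pick a leaf of $T$ in each, and list these leaves in the order of their feet on $M$, breaking ties arbitrarily. Apply the Erd\H{o}s--Szekeres theorem to their positions in the given sequence, and reverse $M$ if necessary.
\end{proof}

\begin{theorem}\label{twosides}
For each $t\geq1$ there is an integer $k\geq1$ for which the following holds. Let $G\in\F_t$, and let $A,B,S\subseteq V(G)$ be pairwise disjoint, where $A$ and $B$ are connected and anticomplete to each other. If every vertex of $S$ has exactly one neighbor in $A$ and exactly one in $B$, then $|S|\leq k$.
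\end{theorem}

\begin{proof}
Suppose that $S$ is very large in terms of $t$. By Ramsey's theorem we may assume that $S$ is stable, so its vertices have degree one in $A\cup S$ and in $B\cup S$.

Let $X\subseteq S$ be a triple. An induced subgraph of $A\cup X$ is a \emph{tripod for $X$ in $A$} if it is a subdivision of $K_{1,3}$ with leaf set $X$. It is a \emph{net for $X$ in $A$} if it consists of a triangle in $A$ and three disjoint paths from the triangle to $X$, with no further edges. We use the same terms for $B$.

\sta{\label{three}Every triple has a tripod or a net in $A$, and likewise in $B$.}

Let $X=\{s_1,s_2,s_3\}$, and let $P$ be a path from $s_1$ to $s_2$ with interior in $A$. Let $R$ be a shortest path in $A\cup\{s_3\}$ from $s_3$ to a vertex $u$ that has a neighbor in $P$. Then $R$ is disjoint from $P$, and all neighbors of $u$ in $P$ lie in $P^*$. Let $x,y$ be the first and the last of them. If $x=y$, then $P\cup R$ is a tripod. If $x$ and $y$ are adjacent, it is a net. Otherwise, deleting the vertices of $P$ strictly between $x$ and $y$ leaves a tripod centered at $u$. Thus \eqref{three} holds.

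\sta{\label{types}We may assume that no triple has a tripod in $A$, and that no triple has a net in $B$.}

Tripods on both sides for the same triple form a theta, and nets on both sides form a prism. So, by \eqref{three}, each triple has no tripod on one of the sides and no net on the other. By Ramsey's theorem we may replace $S$ by a large subset on which the side without a tripod is always the same. Exchanging $A$ and $B$ if necessary gives \eqref{types}.

\medskip
Let $F_A\subseteq A\cup S$ and $F_B\subseteq B\cup S$ be minimal connected induced subgraphs containing $S$, and let $F$ be either of them. By minimality, for every $v\in F\setminus S$, the graph $F\setminus\{v\}$ is disconnected and each of its components meets $S$.

\sta{\label{pendant}If $H$ is a $2$-connected induced subgraph of $F$, then $F$ has pairwise disjoint paths $P_v$ $(v\in H)$, with $P_v$ from $v$ to $S$, such that every edge between two of them is an edge of $H$.}

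The vertices of $S$ have degree one in $F$, so $H\cap S=\emptyset$. For $v\in H$, the set $H\setminus\{v\}$ lies in one component of $F\setminus\{v\}$; let $C_v$ be another. Then $C_v$ is a component of $F\setminus H$ whose only neighbor in $H$ is $v$. Choosing $P_v$ inside $C_v\cup\{v\}$ gives \eqref{pendant}.

\sta{\label{treeB}$F_B$ is a tree, and the vertices of $S$ are leaves of it.}

Otherwise $F_B$ has a triangle or a hole $H$; apply \eqref{pendant} to it. If $H$ is a triangle, we obtain a net in $B$, contrary to \eqref{types}. If $H$ is a hole, choose non-adjacent $u,v\in H$, and join the ends of $P_u$ and $P_v$ in $S$ by a path with interior in $A$. Together with $H$, $P_u$ and $P_v$, this path forms a theta. Thus \eqref{treeB} holds.

\sta{\label{treeA}$F_A$ is the line graph of a tree $T$ of maximum degree less than $t$, and each $s\in S$, as an edge of $T$, is incident with a leaf.}

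A block of $F_A$ that is not a clique is $2$-connected and contains a three-vertex path, which \eqref{pendant} extends to a tripod. If a vertex $v$ lies in three blocks, then paths from $v$ to $S$ through three components of $F_A\setminus\{v\}$ form a tripod. So, by \eqref{types}, every block is a clique, every vertex of $F_A\setminus S$ lies in exactly two blocks, and every vertex of $S$ lies in exactly one. Let $T$ have a node for each block. Regard each $v\in F_A\setminus S$ as an edge between its two blocks, and each $s\in S$ as an edge from its block to a new leaf. As $G$ is $K_t$-free, this tree satisfies \eqref{treeA}.

\medskip
We let $s\in S$ also denote the corresponding leaf of $T$. Two applications of Lemma~\ref{aligned} give a sequence of $2t(t+2)$ members of $S$ that is aligned both in $T$ and in $F_B$. In $T$, fewer than $t$ terms share any one foot. Keeping every $2t$-th term, we obtain a sequence $s_0,\dots,s_{t+1}$, aligned in both trees, whose feet in $T$ are distinct and pairwise non-adjacent. In each tree, the path from $s_0$ to $s_{t+1}$ passes through the feet of $s_1,\dots,s_t$ in order, and contains no other vertex of their legs.

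Let $P\subseteq F_A$ consist of the edges of this path in $T$, and let $Q$ be the interior of this path in $F_B$. Then $P\cup Q$ is a hole of $G$. For $1\leq i\leq t$, let $z_i\in Q$ be the foot of $s_i$ in $F_B$. Let $R_i$ consist of the edges of the leg of $s_i$ in $T$, together with the vertices other than $z_i$ of its leg in $F_B$. Then $R_i$ is a path of $G$ through $s_i$, disjoint from $P\cup Q$, and $R_1,\dots,R_t$ are pairwise disjoint and anticomplete.

One end of $R_i$ is adjacent to $z_i$. The other is adjacent to the two consecutive vertices $x_i,y_i$ of $P$ that, as edges of $T$, are incident with the foot of $s_i$. No other edge joins $R_i$ to $P\cup Q$. Since the feet of $s_0,\dots,s_{t+1}$ in $T$ are distinct and non-adjacent, the vertices $x_1,y_1,\dots,x_t,y_t$ are distinct and lie in $P^*$. Hence $P,Q,R_1,\dots,R_t$ form a generalized $t$-pyramid, a contradiction.
\end{proof}

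\section{Breadth-first search}\label{sec:bfs}

From here on we fix $t$, take $k$ from Theorem~\ref{twosides}, and put $\gamma=2k^2$. We also fix $r$ such that every graph on $r$ vertices has a clique of size $t$ or a stable set of size three. Since $K_{2,3}$ is a theta, \emph{two distinct non-adjacent vertices of a graph in $\F_t$ have at most $r$ common neighbors.}

A set $Y$ \emph{covers} a set $X$ if every vertex of $X$ has a neighbor in $Y$. When $Y$ is minimal with this property, each $y\in Y$ has a \emph{private neighbor}: a vertex of $X$ whose only neighbor in $Y$ is $y$.

Given a vertex $a$, let $L_h$ be the set of vertices at distance exactly $h$ from $a$, and let $L_{<h}=L_0\cup\dots\cup L_{h-1}$. A set $U$ is a \emph{partial ball} if $L_{<i}\subseteq U\subseteq L_{<i}\cup L_i$ for some $a$ and some $i\geq0$. A \emph{search order} of a component of $G$ lists its vertices $v_1,\dots,v_m$ by non-decreasing distance from $v_1$. The sets $U_j=\{v_1,\dots,v_j\}$, for $0\leq j\leq m$, are then partial balls.

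\begin{theorem}\label{cover}
Let $G\in\F_t$, let $U$ be a partial ball in $G$, and let $D$ be a component of $G\setminus N[U]$. Then $N(D)$ is covered by a subset of $U$ of size at most $\gamma$.
\end{theorem}

\begin{proof}
Let $a$ and $i$ be as in the definition of a partial ball. We may assume that $N(D)\neq\emptyset$, and hence that $a\in U$. Then $N(D)\subseteq N(U)\subseteq L_i\cup L_{i+1}$, and every vertex of $D$ is at distance at least $i+1$ from $a$. Let $h\in\{i,i+1\}$ be such that $X=N(D)\cap L_h$ is non-empty. Then $h\geq1$, and $U\cap L_{h-1}$ covers $X$. Let $Y\subseteq U\cap L_{h-1}$ be a minimal set covering $X$. It suffices to show that $|Y|\leq k^2$. This is clear for $h=1$, so let $h\geq2$.

Form $B$ by adding to $D$ one private neighbor in $X$ of each vertex of $Y$. Then $B$ is connected, and it is anticomplete to $L_{<h-1}$. Since $Y$ is anticomplete to $D$, every vertex of $Y$ has exactly one neighbor in $B$.

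Now let $Y'\subseteq L_{h-2}$ be a minimal set covering $Y$. We apply Theorem~\ref{twosides} twice, with this set $B$.
\begin{itemize}
\item For $v\in Y'$, take $A=\{v\}$ and $S=N(v)\cap Y$. We find that $v$ has at most $k$ neighbors in $Y$.
\item Take $A=L_{<h-2}\cup Y'$, which is connected (it equals $\{a\}$ if $h=2$), and let $S$ consist of one private neighbor in $Y$ of each vertex of $Y'$. We find that $|Y'|\leq k$.
\end{itemize}
Therefore $|Y|\leq k^2$.
\end{proof}

The first consequence is that graphs in $\F_t$ are sparse. This also follows from a theorem of K\"uhn and Osthus \cite{KO}, but a direct proof is now short. Put $d=(\gamma r+1)t$.

\begin{lemma}\label{sparse}
Every $G\in\F_t$ has at most $d|V(G)|$ edges.
\end{lemma}

\begin{proof}
It is enough to show that every non-null $G\in\F_t$ has a vertex of degree at most $(\gamma r+1)\omega(G)$, where $\omega$ denotes the clique number. We use induction on $|V(G)|$, and may assume that $G$ is connected. Take a search order, and let $j$ be largest such that $N[U_j]\neq V(G)$. Let $D$ be a component of $G\setminus N[U_j]$, and let $v=v_{j+1}$, so that $D\subseteq N[v]$.

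By Theorem~\ref{cover}, $N(D)$ is covered by a set of at most $\gamma$ vertices that is anticomplete to $D$. So each vertex of $D$ has at most $\gamma r$ neighbors outside $D$, and we are done if $D=\{v\}$. Otherwise $D\setminus\{v\}$ is a non-empty subset of $N(v)$. By induction, one of its vertices has at most $(\gamma r+1)(\omega(G)-1)$ neighbors in it, and this vertex has at most $\gamma r+1$ other neighbors.
\end{proof}

The second consequence concerns balanced separators. Given $W\subseteq V(G)$, call a set \emph{heavy} if it is connected and contains more than $|W|/2$ vertices of $W$. Any two heavy sets intersect. A set is \emph{$W$-balanced} if it meets every heavy set.

\begin{lemma}\label{domsep}
Let $G\in\F_t$ and $W\subseteq V(G)$. Then $N[Y]$ is $W$-balanced for some $Y\subseteq V(G)$ with $|Y|\leq\gamma+1$.
\end{lemma}

\begin{proof}
If no component of $G$ is heavy, take $Y=\emptyset$. Otherwise take a search order $v_1,\dots,v_m$ of the heavy component, and let $j$ be largest such that $G\setminus N[U_j]$ has a heavy component $D$. Then $0\leq j<m$. Let $Y$ consist of $v_{j+1}$ and at most $\gamma$ vertices covering $N(D)$, as provided by Theorem~\ref{cover}. A heavy set disjoint from $N[Y]$ would meet $D$ and avoid $N(D)$, and so it would lie in $D\setminus N[v_{j+1}]$. This contradicts the choice of $j$.
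\end{proof}

\section{Separating two vertices}\label{sec:pair}

We now run a breadth-first search while deleting a few vertices from each layer. This is where the logarithm enters.

\begin{theorem}\label{pair}
Let $G\in\F_t$ have $n$ vertices, and let $a,b$ be distinct non-adjacent vertices of $G$. Then there is a set $Z\subseteq V(G)\setminus\{a,b\}$ with $|Z|\leq\gamma(4d+r)(1+\log n)$ such that $a$ and $b$ lie in different components of $G\setminus Z$.
\end{theorem}

\begin{proof}
Let $V_0=V(G)$, and let $V_{j+1}$ be the set of vertices of $V_j$ with more than $4d$ neighbors in $V_j$. Lemma~\ref{sparse}, applied to $V_j$, gives $|V_{j+1}|\leq|V_j|/2$. The \emph{rank} $\rho(v)$ of a vertex $v$ is the largest $j$ with $v\in V_j$. Thus $0\leq\rho(v)\leq\log n$, and $v$ has at most $4d$ neighbors of rank at least $\rho(v)$. The ranks stay fixed during the proof.

We construct induced subgraphs $G=G_0\supseteq G_1\supseteq\cdots$, all containing $a$ and $b$, deleting at most $\gamma(4d+r)$ vertices at each step. Let $A_i$ be the set of vertices at distance at most $i$ from $a$ in $G_i$. We maintain the following condition, which holds for $i=0$.

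\sta{\label{invariant}The vertex $b$ is not in $A_i$ and has no neighbor in $A_i$. If $D_i$ is the component of $G_i\setminus A_i$ containing $b$, then every vertex of $A_i$ with a neighbor in $D_i$ has rank at most $\rho(a)-i$.}

Suppose that $G_i$ satisfies \eqref{invariant}, and take all neighborhoods in $G_i$. Let $D$ be the component of $G_i\setminus N[A_i]$ containing $b$. The set $N[D]$ is connected and disjoint from $A_i$, so it lies in $D_i$. By Theorem~\ref{cover}, some $Y\subseteq A_i$ with $|Y|\leq\gamma$ covers $N(D)$; choose $Y$ minimal. Every vertex of $Y$ has a neighbor in $N(D)\subseteq D_i$. By \eqref{invariant}, it has rank at most $\rho(a)-i$ and is not adjacent to $b$.

Let $Z_i$ be the set of vertices of $N(D)$ that have rank at least $\rho(a)-i$ or are adjacent to $b$. A vertex of $Y$ has at most $4d$ neighbors of the first kind and at most $r$ of the second, so $|Z_i|\leq\gamma(4d+r)$. Put $G_{i+1}=G_i\setminus Z_i$.

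All vertices of $Z_i$ are at distance exactly $i+1$ from $a$ in $G_i$. Hence $a,b\notin Z_i$ and $A_{i+1}=N[A_i]\setminus Z_i$, which gives $D_{i+1}=D$. The vertices of $A_{i+1}$ with a neighbor in $D$ are those of $N(D)\setminus Z_i$. They are non-adjacent to $b$ and have rank at most $\rho(a)-i-1$. So $G_{i+1}$ satisfies \eqref{invariant}.

Finally, let $i=\rho(a)+1\leq1+\log n$. No vertex has negative rank, so \eqref{invariant} says that $D_i$ is a component of $G_i$. It contains $b$ but not $a$, and we take $Z=Z_0\cup\dots\cup Z_{i-1}$.
\end{proof}

\section{Completing the proof}\label{sec:proof}

The passage from balanced sets to tree decompositions is standard and goes back to Robertson and Seymour \cite{RS}. We recall the argument.

\begin{lemma}\label{septotw}
Let $s\geq1$ be an integer. If a graph $G$ has a $W$-balanced set of size at most $s$ for every $W\subseteq V(G)$, then $\tw(G)\leq3s$.
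\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs. We show by induction on $|V(G)|$ that every set $W$ of at most $2s+1$ vertices lies in a bag of some tree decomposition of width at most $3s$. We may assume that $|V(G)|>3s+1$ and $|W|=2s+1$. Let $Z$ be $W$-balanced with $|Z|\leq s$. For each component $D$ of $G\setminus Z$, the set $(W\cap D)\cup Z$ has at most $2s$ vertices. In particular $W\not\subseteq D\cup Z$, so by induction $D\cup Z$ has a tree decomposition of width at most $3s$ with a bag containing $(W\cap D)\cup Z$. Join each of these bags to one new bag $W\cup Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\in\F_t$ have $n$ vertices. We may assume that $n\geq2$. Put $\ell=\lfloor\gamma(4d+r)(1+\log n)\rfloor$, and fix $W\subseteq V(G)$.

Call a vertex $v$ \emph{remote} if there is a set $Z_v\subseteq V(G)\setminus\{v\}$ with $|Z_v|\leq\ell$ such that the component of $G\setminus Z_v$ containing $v$ is not heavy. Two disjoint sets cannot both be heavy, so by Theorem~\ref{pair} at least one of any two distinct non-adjacent vertices is remote. The vertices that are not remote therefore form a clique $K$, and $|K|<t$.

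Apply Lemma~\ref{domsep} to $G\setminus K$ and $W\setminus K$. We obtain a set $Y$ of at most $\gamma+1$ remote vertices such that $K\cup N[Y]$ is $W$-balanced in $G$. We claim that
\[
Z=K\cup\bigcup_{y\in Y}Z_y
\]
is $W$-balanced as well. Suppose that a heavy set $D$ avoids $Z$. Then $D$ meets $N[y]$ for some $y\in Y$. But now $D\cup\{y\}$ is a heavy set that contains $y$ and avoids $Z_y$, contrary to the choice of $Z_y$.

Since $|Z|\leq t+(\gamma+1)\ell$ and $W$ was arbitrary, Lemma~\ref{septotw} gives
\[
\tw(G)\leq3t+3(\gamma+1)\ell\leq\bigl(3t+6\gamma(\gamma+1)(4d+r)\bigr)\log n.
\]
The numbers $\gamma$, $d$ and $r$ depend only on $t$, so Theorem~\ref{main} follows, and with it Theorem~\ref{old}.
\end{proof}

\end{document}
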